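\documentclass[draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Largest Gain from Feedback in Gaussian Channels and in Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much feedback can add to the capacity of two basic families of channels with memory. We first consider additive Gaussian noise with an arbitrary covariance. We show that the capacities with and without feedback satisfy $e^{2C_{fb}}-1\le 2(e^{2C}-1)$, that is, feedback at most doubles the effective signal-to-noise ratio. This inequality contains the classical factor-of-two and half-bit bounds, and it is the best possible for every value of $C$. In particular, half a bit is the exact worst-case gain. We also show that no fixed multiple of the transmit power can always replace feedback. We then consider the first-in-first-out queue, a channel whose state is its previous output. For every service distribution of finite entropy, feedback multiplies the capacity at load $\rho$ by at most $1/(1-\rho)$, and the overall capacity by at most $4$. Finally, we construct service distributions showing that neither constant can be lowered.
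\end{abstract}

\section{Introduction}

Feedback leaves the capacity of a memoryless channel unchanged \cite{Shannon56}. When the channel has memory, it may or may not help. Permuter, Asnani and Weissman \cite{PAW} found both behaviors among the POST channels, whose state is the previous output. Feedback is useless on their binary POST$(a,b)$ channel, and it is useful on a family with larger alphabets, where the computed gain grows with the alphabet size. Zhang, Chen and Wang \cite{ZCW} later showed that it is also useless on POST channels close to a surjective memoryless channel. In this paper we ask how large the gain can be.

A simple POST channel shows that some structure is needed. Let the input be $X_i\in\{0,1,\dots,m\}$, and let the output consist of a fresh uniform key $K_i\in\{1,\dots,m\}$ and the bit $1\{X_i=K_{i-1}\}$. With feedback the encoder controls this bit. Without feedback the bit equals one with probability at most $1/m$, so the capacity vanishes as $m$ grows. We study two standard families in which the gain is bounded, and in both we find the best bound.

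The first family is the power-constrained Gaussian channel with colored noise. Write $C(P)$ and $C_{fb}(P)$ for its capacities at power $P$, in nats. Two bounds are classical:
\begin{equation}\label{e_classical}
C_{fb}(P)\le 2C(P),\qquad C_{fb}(P)\le C(P)+\tfrac12\log 2 .
\end{equation}
The first is due to Pinsker and Ebert \cite{Ebert}, and the second to Cover and Pombra \cite{CP}. The factor $2$ is known to be the best constant; see \cite{Ihara}. Chen and Yanagi \cite{CY} extended both bounds to a comparison with $C(\alpha P)$ for any $\alpha>0$. Cover \cite{Cover87} conjectured that $C_{fb}(P)\le C(2P)$, and Kim \cite{Kim06} found a counterexample. To our knowledge, it was not known whether half a bit is the best constant, nor what the best bound is at a given $C$. We prove that
\begin{equation}\label{e_main_gauss}
e^{2C_{fb}(P)}-1\le\Big(1+\frac1\alpha\Big)\big(e^{2C(\alpha P)}-1\big),\qquad \alpha>0 .
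\end{equation}
This implies \eqref{e_classical} and both bounds of \cite{CY}. We also prove that stationary channels approach equality for every $\alpha$ and every value of $C(\alpha P)$.

The second family is the first-in-first-out queue of Anantharam and Verd\'u \cite{AV}, which carries information in the timing of packets. The $i$th packet arrives at time $A_i$, needs a service time $S_i$, and departs at time
\begin{equation}\label{e_queue}
D_i=\max(A_i,D_{i-1})+S_i .
\end{equation}
Thus the queue is a POST channel with an infinite alphabet. Its feedback capacity has a single-letter formula, and feedback does not help when the service is exponential \cite{AV} or geometric \cite{BA}. Conditions under which it does help, such as bounded service times, are given in \cite{AT,ST}. We know of no earlier bound on the ratio of the two capacities that holds for all service distributions. We prove that, at output rate $\lambda$ and load $\rho=\lambda\E S$,
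\begin{equation}\label{e_main_queue}
C_{fb}(\lambda)\le \frac{C(\lambda)}{1-\rho},\qquad\text{and overall}\qquad C_{fb}\le 4C .
\end{equation}
Both constants are the best possible, the first at every $\rho\in(0,1)$.

The proof of \eqref{e_main_gauss} lowers the noise to the water-filling level and then bounds the output variance, using the fact that the input cannot be correlated with the current innovation of the noise. Other refinements of \eqref{e_classical} appear in \cite{Dembo,Ozarow}. The equality conditions in our proof lead to a problem about analytic functions without zeros, and its solution gives the extremal noise. The proof of \eqref{e_main_queue} uses memoryless arrivals and counts only the packets that find the server free. To show that nothing better is possible, we spread the mean service time over many time scales, so that no pattern of arrivals finds the server free more often than memoryless arrivals do.

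The paper is organized as follows. Section \ref{s_models} presents the channels and their capacity formulas. Section \ref{s_gauss_upper} proves \eqref{e_main_gauss}, and Section \ref{s_gauss_tight} constructs the channels that approach it. Section \ref{s_queue_upper} proves \eqref{e_main_queue}, and Section \ref{s_queue_tight} shows that it is tight. Section \ref{s_conclusion} concludes and lists some open questions.

\section{Channel models, capacity formulas and notations}\label{s_models}

Logarithms are natural, and $h(\cdot)$ denotes entropy, differential or discrete. For a matrix, $\|\cdot\|$ is the Frobenius norm. We write $\langle F\rangle$ for the average of $F$ over the unit circle. If $F$ is bounded and analytic in the unit disc, then $\|F\|^2=\langle|F|^2\rangle$ is the sum of the squared moduli of its Taylor coefficients.

\subsection{The Gaussian channel}
The output is $Y_i=X_i+Z_i$, where $Z^n$ is Gaussian with covariance $K\succ0$. The $n$-block feedback capacity at power $P$ is \cite{CP}
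\begin{equation}\label{e_cp}
C_{n,fb}(P)=\max\frac1{2n}\log\frac{\det\big((I+B)K(I+B)^T+K_V\big)}{\det K}.
\end{equation}
The maximum is over strictly lower triangular $B$ and $K_V\succeq0$ with $\tr(BKB^T+K_V)\le nP$. Restricting to $B=0$ gives the nonfeedback capacity $C_n(P)$. If $\kappa_1,\dots,\kappa_n$ are the eigenvalues of $K$, then water filling gives
\begin{equation}\label{e_water}
C_n(P)=\frac1{2n}\sum_j\log\frac{\nu}{\min(\kappa_j,\nu)},\qquad\text{where}\quad \sum_j(\nu-\kappa_j)^+=nP .
\end{equation}
For stationary noise, the limits of $C_n(P)$ and $C_{n,fb}(P)$ are the operational capacities $C(P)$ and $C_{fb}(P)$ \cite{CP,Kim10}. The former is given by \eqref{e_water} with the noise spectrum in place of the eigenvalues.

\subsection{The queue}
The time set $\mathbb T$ is either $[0,\infty)$ or $\{0,1,2,\dots\}$, and densities refer to Lebesgue or counting measure, respectively. The service times are i.i.d. on $\mathbb T$, with density $f$, mean $1/\mu\in(0,\infty)$ and finite entropy. A codeword is a sequence $A_1\le\dots\le A_n$ in $\mathbb T$, and the receiver observes \eqref{e_queue} with $D_0=0$. We write
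\begin{equation}
W_i=(A_i-D_{i-1})^+,\qquad \Delta_i=D_i-D_{i-1}=W_i+S_i
\end{equation}
for the idle times and the interdeparture times. Packet $i$ is called \emph{free} if $A_i\ge D_{i-1}$.

For $0<\lambda<\mu$, the capacity $C(\lambda)$ is the largest asymptotic value of $\frac\lambda n\log M$ over codes with $n$ packets, $M$ messages, $\E D_n\le n/\lambda$ and vanishing error probability. The load is $\rho=\lambda/\mu$. With feedback, the encoder learns the departure times causally, and \cite{AV} (see also \cite{AT})
\begin{equation}\label{e_av}
C_{fb}(\lambda)=\lambda\,\Phi\Big(\frac1\lambda-\frac1\mu\Big),\qquad \Phi(b)=\sup_{\E W\le b}h(W+S)-h(S),
\end{equation}
where $W\in\mathbb T$ is independent of $S$. The overall capacities are $C=\sup_\lambda C(\lambda)$ and $C_{fb}=\sup_\lambda C_{fb}(\lambda)$.

A \emph{memoryless} variable $X$ is exponential in continuous time, and geometric on $\{0,1,\dots\}$ in discrete time. For $t\in\mathbb T$, the law of $X-t$ given $X\ge t$ is that of $X$. If $\E X=b$, then $X$ has the largest entropy among variables on $\mathbb T$ with mean at most $b$. Its density $e_b$ satisfies
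\begin{equation}\label{e_memoryless}
h(X)\ge\log b,\qquad -\log e_b(t)\le\log(b+1)+t/b .
\end{equation}

\section{Capacity of the Gaussian channel with and without feedback}\label{s_gauss_upper}

We begin with two standard properties of \eqref{e_cp}.

\begin{lemma}[Dependence on the noise and on the power]\label{l_mono}
Replacing $K$ by a matrix $K'$ with $0\prec K'\preceq K$ does not decrease $C_{n,fb}(P)$. Furthermore, $C_{n,fb}(\beta P)\le\beta C_{n,fb}(P)$ for $\beta\ge1$.
\end{lemma}
\begin{IEEEproof}
A pair $(B,K_V)$ that is feasible for $K$ is feasible for $K'$. Let $Q=(I+B)^{-1}K_V(I+B)^{-T}$. Since $\det(I+B)=1$, the ratio in \eqref{e_cp} equals $\det(I+Q^{1/2}K^{-1}Q^{1/2})$, which does not decrease when $K$ decreases.

For the second claim, take $B$ and the output covariance $K_Y$ as the variables, as in \cite{VBW}. The constraints $K_Y\succeq(I+B)K(I+B)^T$ and $\tr(K_Y-BK-KB^T-K)\le nP$ are convex, and $\log\det K_Y$ is concave. Hence $C_{n,fb}$ is concave in $P$, and it vanishes at $P=0$.
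\end{IEEEproof}

Our first main result holds at every block length and does not assume stationarity.

\begin{theorem}[Feedback at most doubles the effective signal-to-noise ratio]\label{t_gauss}
For every $n$, $K\succ0$, $P>0$ and $\alpha>0$,
\begin{equation}\label{e_gauss_n}
e^{2C_{n,fb}(P)}-1\le\Big(1+\frac1\alpha\Big)\big(e^{2C_n(\alpha P)}-1\big).
\end{equation}
In particular, \eqref{e_main_gauss} holds for stationary noise.
\end{theorem}
\begin{IEEEproof}
Let $\nu$ be the water level for the power $\alpha P$. Form $K'$ from $K$ by replacing each eigenvalue $\kappa_j$ with $\min(\kappa_j,\nu)$, and let $\gamma=(\det K')^{1/n}$. By \eqref{e_water},
\begin{equation}\label{e_level}
e^{2C_n(\alpha P)}=\nu/\gamma,\qquad \tr K'+n\alpha P=n\nu .
\end{equation}
By Lemma \ref{l_mono}, it suffices to bound the feedback capacity for $K'$.

Write the Cholesky factorization as $K'=(\Gamma+N)(\Gamma+N)^T$, where $\Gamma$ is diagonal and $N$ is strictly lower triangular. Let $(B,K_V)$ be feasible for $K'$, and put $F=B(\Gamma+N)$. Then $F$ is strictly lower triangular and $\|F\|^2+\tr K_V\le nP$. The output covariance is $K_Y=(\Gamma+N+F)(\Gamma+N+F)^T+K_V$, and
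\begin{align}
\tr K_Y&\stackrel{(a)}{=}\|\Gamma\|^2+\|N+F\|^2+\tr K_V\nonumber\\
&\stackrel{(b)}{\le}\|\Gamma\|^2+\Big(1+\frac1\alpha\Big)\big(\|N\|^2+\alpha\|F\|^2+\alpha\tr K_V\big)\nonumber\\
&\stackrel{(c)}{\le}\Big(1+\frac1\alpha\Big)n\nu-\frac1\alpha\|\Gamma\|^2\nonumber\\
&\stackrel{(d)}{\le}n\Big[\Big(1+\frac1\alpha\Big)\nu-\frac\gamma\alpha\Big].\label{e_chain}
\end{align}
Here (a) holds because $N+F$ has zero diagonal, and (b) follows from $\|N+F\|^2\le(1+1/\alpha)\|N\|^2+(1+\alpha)\|F\|^2$. Step (c) uses the power constraint, $\tr K'=\|\Gamma\|^2+\|N\|^2$ and \eqref{e_level}. Step (d) is the inequality of arithmetic and geometric means, since $\prod_j\Gamma_{jj}^2=\gamma^n$.

The same inequality gives $(\det K_Y)^{1/n}\le\frac1n\tr K_Y$. Dividing \eqref{e_chain} by $n\gamma$, we obtain
\[
e^{2C_{n,fb}(P)}\le\Big(1+\frac1\alpha\Big)e^{2C_n(\alpha P)}-\frac1\alpha ,
\]
which is \eqref{e_gauss_n}.
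\end{IEEEproof}

For $s>0$, the quantity $1+(1+1/\alpha)s$ is smaller than both $(1+s)^{1+1/\alpha}$ and $(1+1/\alpha)(1+s)$. Theorem \ref{t_gauss} therefore strictly improves the two bounds of \cite{CY},
\[
C_{n,fb}(P)\le\Big(1+\frac1\alpha\Big)C_n(\alpha P),\qquad C_{n,fb}(P)\le C_n(\alpha P)+\frac12\log\Big(1+\frac1\alpha\Big),
\]
which reduce to \eqref{e_classical} when $\alpha=1$.

\section{Gaussian channels that approach the bound}\label{s_gauss_tight}

The proof above suggests what an extremal channel must look like. The noise spectrum should lie below the water level, the input should be $1/\alpha$ times the predictable part of the noise, and the resulting output should be white. We now show that these requirements can be met to any accuracy. The first lemma is a case of the achievability of stationary filters in \cite{Kim10}.

\begin{lemma}[Rate of a stationary feedback filter]\label{l_filter}
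Let $H$ and $G$ be analytic in a neighborhood of the closed unit disc, with real Taylor coefficients. Assume that $H$ has no zeros in the closed disc and that $G(0)=0$. If $\delta>0$ and $\|G\|^2+\delta<P$, then the channel with noise spectrum $|H|^2$ satisfies
\[
C_{fb}(P)\ge\tfrac12\big\langle\log(|H+G|^2+\delta)\big\rangle-\log|H(0)| .
\]
\end{lemma}
\begin{IEEEproof}
In \eqref{e_cp}, take $K_V=\delta I$, and let $B$ be the strictly lower triangular Toeplitz matrix formed from the Taylor coefficients of $G/H$. All symbols have absolutely summable Fourier coefficients. Hence sums and products of the Toeplitz matrices are asymptotically equivalent to the Toeplitz matrices of the corresponding symbols, and Szeg\H{o}'s theorem applies to them \cite{Gray}.

The power per symbol therefore tends to $\|G\|^2+\delta<P$. The eigenvalues of $K_Y$ are uniformly bounded and at least $\delta$, so $\frac1n\log\det K_Y\to\langle\log(|H+G|^2+\delta)\rangle$. Finally, $\frac1n\log\det K\to\langle\log|H|^2\rangle=2\log|H(0)|$, since $\log|H|$ is harmonic in the disc.
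\end{IEEEproof}

\begin{lemma}[The extremal noise filter]\label{l_inner}
Let $\alpha>0$, $0<g<1$ and $r=\sqrt{(1+\alpha-g^2)/\alpha}$. There is a function $H$, analytic in the open unit disc with real Taylor coefficients and continuous up to the circle except possibly at $z=1$, such that, with $G=(H-g)/\alpha$,
\begin{enumerate}
\item $H(0)=g$, and $0<|H(z)|\le1$ for $|z|<1$;
\item $|H(z)+G(z)|=r$ for $|z|=1$, $z\ne1$;
\item $\|H\|^2+\alpha\|G\|^2=1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Since $r^2-g^2=(1+1/\alpha)(1-g^2)>0$, the number $a=g/r$ lies in $(0,1)$. Let $b=a/\alpha$. We need an analytic map $\Theta$ of the disc into itself that has modulus one on the circle, satisfies $\Theta(0)=a$, and omits the value $-b$ in the disc.

If $b\ge1$, take $\Theta(z)=(a+z)/(1+az)$. If $b<1$, take
\[
\Theta=\frac{\sigma-b}{1-b\sigma},\qquad \sigma(z)=\exp\Big(-\tau\,\frac{1+z}{1-z}\Big),\qquad e^{-\tau}=\frac{a+b}{1+ab}\in(0,1).
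\]
The function $\sigma$ satisfies $0<|\sigma|<1$ in the disc and $|\sigma|=1$ on the circle away from $z=1$. Hence $\Theta$ has the required properties.

Now define
\[
H=\frac{g+\alpha r\Theta}{1+\alpha},\qquad\text{so that}\qquad G=\frac{r\Theta-g}{1+\alpha},\qquad H+G=r\Theta .
\]
This gives 2) and $H(0)=g$. The function $H$ has no zeros in the disc because $\Theta\ne-b$ there. By convexity of the square, $|H|^2\le(g^2+\alpha r^2)/(1+\alpha)=1$, which completes 1). Finally,
\[
\|G\|^2=\frac{r^2-g^2}{(1+\alpha)^2}=\frac{1-g^2}{\alpha(1+\alpha)},\qquad \|H\|^2=g^2+\alpha^2\|G\|^2 ,
\]
and 3) follows.
\end{IEEEproof}

\begin{theorem}[The Gaussian bound is tight at every capacity]\label{t_gauss_tight}
Fix $\alpha,P,c>0$. The supremum of $C_{fb}(P)$ over all stationary Gaussian noises with $C(\alpha P)=c$ equals
\[
\frac12\log\Big(1+\Big(1+\frac1\alpha\Big)(e^{2c}-1)\Big).
\]
\end{theorem}
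\begin{IEEEproof}
The upper bound is Theorem \ref{t_gauss}. Scaling the noise and the power together changes neither capacity, so for the lower bound we may choose $P$.

Apply Lemma \ref{l_inner} with $g=e^{-c}$. For $0\le t<1$, let $H_t(z)=H(tz)$ and $G_t(z)=G(tz)$. Consider the noise spectrum $|H_t|^2$ and the power
\[
P_t=\frac{1-\|H_t\|^2}{\alpha}\ge\frac{1-\|H\|^2}{\alpha}=\|G\|^2>0 .
\]
Since $|H_t|\le1$, the water level for the power $\alpha P_t$ is $1$. Consequently,
\[
C(\alpha P_t)=-\tfrac12\langle\log|H_t|^2\rangle=-\log g=c .
\]

Fix $\epsilon\in(0,1)$, and use Lemma \ref{l_filter} with the filter $(1-\epsilon)G_t$ and $\delta=\epsilon\|G\|^2$. The power used is at most $((1-\epsilon)^2+\epsilon)\|G\|^2<P_t$. By bounded convergence,
\[
\liminf_{t\to1}C_{fb}(P_t)\ge\tfrac12\big\langle\log\big(|H+G-\epsilon G|^2+\epsilon\|G\|^2\big)\big\rangle-\log g .
\]
As $\epsilon\to0$, the argument of the logarithm tends to $r^2$ uniformly. The right side thus tends to $\frac12\log(r^2/g^2)$, and $r^2/g^2=1+(1+1/\alpha)(e^{2c}-1)$.
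\end{IEEEproof}

\begin{corollary}\label{c_region}
The following hold for stationary Gaussian channels.
\begin{enumerate}
\item Every pair with $0<c\le c'<\frac12\log(2e^{2c}-1)$ occurs as $(C,C_{fb})=(c,c')$, and no channel has $C_{fb}>\frac12\log(2e^{2C}-1)$.
\item The supremum of $C_{fb}-C$ is exactly half a bit.
\item For every $\alpha>0$ there is a channel with $C_{fb}(P)>C(\alpha P)$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Claim 3) is immediate from Theorem \ref{t_gauss_tight}, and 2) follows from it by taking $\alpha=1$ and $c\to\infty$.

For 1), take $\alpha=1$ in the preceding construction, and let $\phi(t)$ be the feedback capacity at spectrum $|H_t|^2$ and power $P_t$. At $t=0$ the noise is white, so $\phi(0)=c$. Also $\phi(t)\to\frac12\log(2e^{2c}-1)$ as $t\to1$. If two spectra agree within a factor $\beta$, and so do two powers, then by Lemma \ref{l_mono} the feedback capacities agree within a factor $\beta^2$. Hence $\phi$ is continuous on $[0,1)$ and takes every intermediate value.
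\end{IEEEproof}

The bound remains tight under any fixed feedback delay $d$. Indeed, interleaving $d$ independent copies of the noise leaves $C$ unchanged and gives each copy unit-delay feedback.

Half a bit is also the worst case when the noise is not Gaussian, at the level of mutual information. This follows from an argument of Zamir and Erez \cite{ZE}. Let $Z^n$ be any noise with finite variance and finite entropy, and let $Y^n=X^n+Z^n$ come from a feedback code of power $P$ with message $J$. Let $U^n=\tilde X^n+Z^n$, where $\tilde X^n$ is independent white Gaussian of power $P$. Since $I(J;Y^n)=h(Y^n)-h(Z^n)$,
\[
I(J;Y^n)-I(\tilde X^n;U^n)=h(Y^n|U^n)-h(U^n|Y^n)\le h(X^n-\tilde X^n)-h(\tilde X^n)\le\tfrac n2\log2 .
\]
Corollary \ref{c_region} shows that this constant cannot be reduced.

\section{Capacity of the queue with and without feedback}\label{s_queue_upper}

We now turn to the queue. The next lemma says that, under memoryless arrivals, each free packet conveys at least as much as a packet sent with feedback. Its proof uses Kramer's causal conditioning \cite{Kramer}, $p(j^n\|y^{n-1})=\prod_ip(j_i|j^{i-1},y^{i-1})$.

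\begin{lemma}[Rate of memoryless arrivals]\label{l_achieve}
Let $X$ be memoryless with mean $1/\lambda$ and independent of $S$. Then
\[
C(\lambda)\ge\lambda(1-\rho)\big(h(X+S)-h(S)\big).
\]
\end{lemma}
\begin{IEEEproof}
Draw the codewords independently, with $A_i=X_1+\dots+X_i$ and $X_i$ i.i.d. copies of $X$. Put $A_0=0$, and let $J_i$ be the indicator that packet $i$ is free, that is, $X_i\ge D_{i-1}-A_{i-1}$. Condition on $(X^{i-1},S^{i-1},J_i)$. If $J_i=0$, then $W_i=0$. If $J_i=1$, then $(W_i,S_i)$ has the law of $(X,S)$, by memorylessness. Thus $\Delta_i$ has conditional density $f_{J_i}$, where $f_0=f$ and $f_1$ is the density of $X+S$.

We first count the free packets. Since $D_n=\max_{k\le n}(A_k+S_k+\dots+S_n)$ and $\lambda<\mu$, the strong law gives $D_n/n\to1/\lambda$ almost surely. The convergence also holds in mean, because $D_n\le A_n+\sum_{i\le n}S_i$. Hence
\[
\frac1n\sum_{i\le n}W_i\to\frac1\lambda-\frac1\mu>0 ,
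\]
and there are infinitely many free packets. Their successive pairs $(W_i,S_i)$ are i.i.d. copies of $(X,S)$. As $\E X=1/\lambda$, it follows that $\frac1n\sum_{i\le n}J_i\to1-\rho$.

Next we bound the information density
\[
\imath_n=\sum_{i\le n}\log f(S_i)-\log p(\Delta^n).
\]
The joint density of $(J^n,\Delta^n)$ is $p(j^n\|y^{n-1})\prod_if_{j_i}(y_i)$. Therefore
\[
\E\,\frac{p(\Delta^n)}{\prod_if_{J_i}(\Delta_i)}\le\int p(y^n)\sum_{j^n}p(j^n\|y^{n-1})\,dy^n=1 .
\]
By Markov's inequality, with probability at least $1-1/n$,
\[
\imath_n\ge\sum_{i\le n:\,J_i=1}\log\frac{f(S_i)}{f_1(W_i+S_i)}-\log n .
\]
The terms with $J_i=0$ have canceled, since for them $\Delta_i=S_i$. Divided by $n$, the right side converges almost surely to $(1-\rho)(h(X+S)-h(S))$.

Shannon's random coding bound \cite{Shannon57} states that the ensemble error probability is at most $\Pr\{\imath_n\le\log M+s\}+e^{-s}$ for every $s>0$. It is thus bounded by some $\epsilon_n\to0$ whenever $\frac1n\log M$ tends to a value below the limit just found. By Markov's inequality, one code has error probability at most $\sqrt{\epsilon_n}$ and mean duration at most $\E D_n/(1-2\sqrt{\epsilon_n})=n/\lambda+o(n)$. Finally, append $o(n)$ packets that arrive together with the last one. Each adds $1/\mu<1/\lambda$ to the mean duration, so the duration constraint can be met without loss of rate.
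\end{IEEEproof}

Our second main result follows.

\begin{theorem}[Feedback at most quadruples the capacity of a queue]\label{t_queue}
In continuous or discrete time, for every service distribution with finite mean and finite entropy,
\[
C(\lambda)\ge(1-\rho)\,C_{fb}(\lambda)\quad\text{for all }0<\lambda<\mu,\qquad\text{and}\qquad C_{fb}\le4C .
\]
\end{theorem}
\begin{IEEEproof}
If $\E W\le1/\lambda-1/\mu$, then $W+S$ has mean at most $1/\lambda$. Hence $h(W+S)\le h(X)\le h(X+S)$, with $X$ as in Lemma \ref{l_achieve}. Together with \eqref{e_av}, this gives the first claim.

For $\lambda\le\mu/2$, the first claim gives $C_{fb}(\lambda)\le2C$. For $\lambda>\mu/2$, monotonicity of $\Phi$ gives
\[
C_{fb}(\lambda)\le\mu\,\Phi(1/\mu)=2C_{fb}(\mu/2)\le4C(\mu/2)\le4C .
\]
\end{IEEEproof}

The same argument determines the capacity of a queue within a factor of four from the mean and the entropy of its service time.

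\begin{corollary}
In continuous time, let $d=\log(e/\mu)-h(S)\ge0$ be the divergence of the service law from the exponential law with the same mean. Then
\[
\frac\mu4\,(d+\log2)\le C\le C_{fb}\le\mu\Big(d+\frac1e\Big).
\]
\end{corollary}
\begin{IEEEproof}
We have $h(X)-h(S)=d+\log(1/\rho)$. The lower bound is Lemma \ref{l_achieve} at $\rho=1/2$. The upper bound follows from $C_{fb}(\lambda)\le\mu\rho(d+\log(1/\rho))$, which is due to \cite{AV}.
\end{IEEEproof}

By contrast, the general lower bound $C\ge\mu/e$ of \cite{AV} does not grow with $d$.

\section{Can feedback multiply the capacity of a queue by four?}\label{s_queue_tight}

It can come arbitrarily close. We use service times that take a few widely separated values. A packet that finds the server idle can then convey many nats through its exact arrival time, and the other packets convey little. With feedback, every packet can find the server idle. Without feedback, we must bound the number of such packets for every arrival pattern, including bursts on many time scales.

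Let $V\ge0$ take finitely many values and have mean $\ell>0$. Consider the queue \eqref{e_queue} with service times distributed as $V$. Let $F_n$ be the number of free packets among the first $n$, and let $I_n=W_1+\dots+W_n$. For $\theta\in(0,1)$ and $\epsilon>0$, we call $V$ \emph{$(\theta,\epsilon)$-blocking} if there is a constant $L$ such that
\begin{equation}\label{e_block}
\E F_n\le(\theta^2+\epsilon)\,n+\big((1-\theta)^2+\epsilon\big)\frac{\E I_n}{\ell}+L
\end{equation}
for all $n$ and all real arrival times $0\le a_1\le\dots\le a_n$. The property is unchanged when $V$ is scaled. By conditioning, \eqref{e_block} extends to random arrivals that are independent of the service times.

\begin{lemma}[Harmonic tails]\label{l_harmonic}
Let $\Lambda_L=\sum_{j=1}^L1/j$, and define $V_L\in\{0,1,\dots,L\}$ by
\[
\Pr\{V_L\ge j\}=\frac1{j\Lambda_L},\qquad 1\le j\le L .
\]
For each $\theta\in[\frac12,1)$ and $\epsilon>0$, the variable $V_L$ is $(\theta,\epsilon)$-blocking for all sufficiently large $L$.
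\end{lemma}

\begin{lemma}[Blocking at every load]\label{l_compose}
For every $\theta\in(0,1)$ and $\epsilon>0$ there is a $(\theta,\epsilon)$-blocking variable.
\end{lemma}

These lemmas are proved in Appendices \ref{a_harmonic} and \ref{a_compose}. They give the following converse to Theorem \ref{t_queue}.

\begin{theorem}[The queue bounds are tight]\label{t_queue_tight}
In both continuous and discrete time, and for every $\rho\in(0,1)$,
\[
\sup\frac{C_{fb}(\rho\mu)}{C(\rho\mu)}=\frac1{1-\rho},\qquad \sup\frac{C_{fb}}{C}=4 .
\]
The suprema are over all service distributions with finite positive mean and finite entropy.
\end{theorem}
\begin{IEEEproof}
The upper bounds are Theorem \ref{t_queue}. Let $V$ be $(\theta,\epsilon)$-blocking, with mean $1$ and $k$ possible values. For large $R$, take
\[
S=\lceil RV\rceil+U ,
\]
where $U$ is independent and uniform on $[0,1)$ in continuous time, and $U=1$ in discrete time. Then $0\le h(S)\le\log k$ and $R\le1/\mu\le R+2$. Below, $o(1)$ refers to $R\to\infty$.

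With feedback, choose $W$ in \eqref{e_av} to be memoryless with mean $(1/\rho-1)/\mu$. By \eqref{e_memoryless}, at any fixed load,
\begin{equation}\label{e_fb_lower}
C_{fb}(\lambda)/\lambda\ge\log\big((1/\rho-1)R\big)-\log k=(1-o(1))\log R .
\end{equation}

Now take a code without feedback, with message $J$ and $\E D_n\le n/\lambda$. Let $N$ be the expected number of packets with $W_i>0$. Feed the same arrivals to a queue with the shorter service times $RV_i$. Its departures occur no later, so each packet with $W_i>0$ is free in it, and its expected total idle time is at most $n/\lambda-nR$. Hence \eqref{e_block} gives
\begin{equation}\label{e_count}
N\le(2\theta-1)\,n+\big((1-\theta)^2+\epsilon\big)\frac n{\lambda R}+L .
\end{equation}
Let $q=(f+e_R)/2$. Then
\begin{align}
I(J;\Delta^n)&\stackrel{(a)}{\le}\sum_{i\le n}\E\log\frac{f(S_i)}{q(\Delta_i)}\nonumber\\
&\stackrel{(b)}{\le}n\log2+\sum_{i\le n}\E\Big[1\{W_i>0\}\Big(\log f(S_i)+\log(R+1)+\frac{\Delta_i}R\Big)\Big]\nonumber\\
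&\stackrel{(c)}{\le}n\log2+N\log(R+1)+\frac n{\lambda R}.\label{e_info}
\end{align}
Step (a) holds for any product reference density on the outputs. In (b) we use $q\ge f/2$ when $W_i=0$, and $q\ge e_R/2$ together with \eqref{e_memoryless} otherwise. Step (c) holds because $S_i$ is independent of $W_i$ and $h(S)\ge0$.

For the first claim, take $\theta=1-\rho$ and $\lambda=\rho\mu$, so that $\lambda R\to\rho$. Fano's inequality, \eqref{e_count} and \eqref{e_info} yield
\[
C(\lambda)/\lambda\le\big(1-\rho+\epsilon/\rho+o(1)\big)\log R .
\]
Compare this with \eqref{e_fb_lower}, and let $R\to\infty$ and then $\epsilon\to0$.

For the second claim, take $\theta=1/2$. The first term of \eqref{e_count} vanishes. Since $\lambda<\mu\le1/R$, we obtain, for every $\lambda$,
\[
C(\lambda)\le\frac{(\frac14+\epsilon)\log(R+1)+2}{R}.
\]
On the other hand, \eqref{e_fb_lower} at load $1-\epsilon$ gives $C_{fb}\ge(1-\epsilon-o(1))(\log R)/R$. Again let $R\to\infty$ and then $\epsilon\to0$.
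\end{IEEEproof}

\section{Conclusion and further research}\label{s_conclusion}

We have found the largest gain that feedback can provide on Gaussian channels and on first-in-first-out queues. On a Gaussian channel it can double $e^{2C}-1$ and no more, at every value of $C$. On a queue it can multiply the capacity by $1/(1-\rho)$ at load $\rho$, and by four overall. These values are suprema, and we have not decided whether a stationary Gaussian channel attains the boundary in Corollary \ref{c_region}.

It would be interesting to find the exact set of pairs $(C,C_{fb})$ for non-Gaussian additive noise and for the Gaussian multiple-access channel with colored noise. For queues, the exact nonfeedback capacity under general service remains open. We also do not know whether a constant bound on the ratio holds for several servers in parallel or in tandem.

\appendices

\section{Supporting inequalities}

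\begin{lemma}\label{l_tangent}
If $0<\beta\le1$ and $y>0$, then $e^{-\beta^2/y}\le e^{-\beta}(y+1-\beta)$.
\end{lemma}
\begin{IEEEproof}
By $e^x\ge1+x$ and the Cauchy--Schwarz inequality,
\[
e^{\beta^2/y-\beta}(1-\beta+y)\ge(1-\beta+\beta^2/y)(1-\beta+y)\ge(1-\beta+\beta)^2=1 .
\]
\end{IEEEpro\begin{lemma}\label{l_envelope}
Let $T_k$ be the partial sums of i.i.d. copies of $V_L$, with $T_0=0$, and let $\ell_k=\Lambda_k/\Lambda_L$. For each $\eta\in(0,1)$ and all sufficiently large $L$,
\[
\Pr\{T_{k-1}<k(\ell_k-\eta)\text{ for some }1\le k\le L\}\le1/L .
\]
\end{lemma}
\begin{IEEEproof}
Only indices with $\ell_k>\eta$ matter, and the smallest of them tends to infinity with $L$. Fix such a $k$. Let $\zeta=\eta^2/64$ and $j=\lceil\zeta k\rceil$, so that $j\le2\zeta k$ for large $L$. The truncated variable $\xi=\min(V_L,j)$ satisfies
\[
\E\xi=\ell_j\ge\ell_k-\frac{\log(1/\zeta)}{\Lambda_L},\qquad \E\xi^2=\sum_{i\le j}\frac{2i-1}{i\Lambda_L}\le\frac{4\zeta k}{\Lambda_L}.
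\]
For large $L$, uniformly in these $k$, we have $(k-1)\ell_j\ge k(\ell_k-\eta/2)$.

A sum of independent nonnegative variables $\xi_i$ falls below its mean by $s$ or more with probability at most $\exp(-s^2/(2\sum_i\E\xi_i^2))$ \cite{Maurer}. With $s=k\eta/2$, this gives
\[
\Pr\{T_{k-1}<k(\ell_k-\eta)\}\le\exp\Big(-\frac{\eta^2\Lambda_L}{32\zeta}\Big)=e^{-2\Lambda_L}\le L^{-2}.
\]
A union bound completes the proof.
\end{IEEEproof}

\section{Proof of Lemma \ref{l_harmonic}}\label{a_harmonic}

\begin{IEEEproof}
Note that $\E V_L=1$. Let $v=1/(1-\theta)\ge2$. For $1\le k\le L$, define
\[
p_k=\frac1{k\Lambda_L},\qquad \ell_k=p_1+\dots+p_k,\qquad \omega_k=\frac{p_k}{(v-\ell_k)^2},\qquad \beta=\sum_k\frac{p_k}{v-\ell_k}.
\]
The points $\ell_k$ partition $[0,1]$ with mesh $1/\Lambda_L\to0$. By convergence of Riemann sums, as $L\to\infty$,
\begin{equation}\label{e_riemann}
\beta\to\log\frac1\theta<1,\qquad \sum_k\omega_k\to\frac{(1-\theta)^2}\theta,\qquad \beta+\sum_k\omega_k\ell_k=v\sum_k\omega_k\to\frac{1-\theta}\theta .
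\end{equation}
Moreover, $\omega_k\le p_k$, so $\sum_k\omega_k\le1$ and $\sum_k\omega_k/k\to0$.

Fix $\eta\in(0,1)$, an arrival sequence and an index $i>L$. Put $x_k=(a_i-a_{i-k})/k\ge0$. Let $\xi_k$ be the service time of packet $i-k$, and let $T_k=\xi_1+\dots+\xi_k$. Since $D_{i-1}\ge a_{i-k}+T_k$, packet $i$ can be free only if $T_k\le kx_k$ for all $k\le L$. Outside the event in Lemma \ref{l_envelope}, this requires
\begin{equation}\label{e_require}
\xi_k\le y_k:=k(x_k-\ell_k+\eta)\qquad\text{for all }k\le L .
\end{equation}

Suppose first that all $y_k\ge0$, and let $u_k=(y_k+1)/k>0$. From the definition of $V_L$,
\[
\Pr\{\xi_k>y_k\}\ge\frac1{\Lambda_L}\Big(\frac1{y_k+1}-\frac1L\Big)=\frac{p_k}{u_k}-\frac1{L\Lambda_L}.
\]
The $\xi_k$ are independent, so the probability of \eqref{e_require} is at most
\begin{align*}
\exp\Big(\frac1{\Lambda_L}-\sum_k\frac{p_k}{u_k}\Big)
&\stackrel{(a)}{\le}\exp\Big(\frac1{\Lambda_L}-\frac{\beta^2}{\sum_k\omega_ku_k}\Big)\\
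&\stackrel{(b)}{\le}e^{1/\Lambda_L-\beta}\Big(\sum_k\omega_ku_k+1-\beta\Big),
\end{align*}
where (a) is the Cauchy--Schwarz inequality and (b) is Lemma \ref{l_tangent}. Substituting $u_k=x_k-\ell_k+\eta+1/k$ and using \eqref{e_riemann}, we find that
\begin{equation}\label{e_one}
\Pr\{\text{packet $i$ is free}\}\le(\theta+\eta)\sum_k\omega_kx_k+2\theta-1+2\eta
\end{equation}
for all $L$ above a threshold that depends only on $\theta$ and $\eta$.

If some $y_k<0$, then \eqref{e_require} is impossible, and packet $i$ is free with probability at most $1/L$. Since $\theta\ge1/2$, inequality \eqref{e_one} holds in this case too.

Now sum \eqref{e_one} over $L<i\le n$. By telescoping, $\sum_i(a_i-a_{i-k})/k\le a_n$ for each $k$. For large $L$, \eqref{e_riemann} then gives
\[
\E F_n\le L+\big((1-\theta)^2+2\eta\big)a_n+(2\theta-1+2\eta)\,n .
\]
Finally, $a_n\le\E D_n=\E I_n+n$ and $(1-\theta)^2+2\theta-1=\theta^2$. Choosing $\eta\le\epsilon/4$ gives \eqref{e_block}.
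\end{IEEEproof}

\section{Proof of Lemma \ref{l_compose}}\label{a_compose}

\begin{IEEEproof}
Lemma \ref{l_harmonic} covers $\theta\ge1/2$. It suffices to deduce the claim for $\theta<1/2$ from the claim for $2\theta$.

Fix $\eta\in(0,1)$. Let $V'$ be $(2\theta,\eta)$-blocking, with mean $1-2\theta$ and constant $L'\ge1$, and put $m=\lceil L'/\eta\rceil$. By Lemma \ref{l_harmonic}, there is a $(\frac12,\eta)$-blocking variable $V''$ with mean $\theta$ and $\Pr\{V''>0\}\le\eta/m$. Take the two variables independent, and let $V=V'+V''$, which has mean $1-\theta$.

\emph{Splitting the queue.} In any queue with arrivals $a_i$ and service times $s_i$,
\[
I_i=\max_{j\le i}\Big(a_j-\sum_{k<j}s_k\Big),
\]
and packet $i$ is free exactly when the maximum is attained at $j=i$. Let queue 1 have arrivals $a_i$ and service times $V_i'$. Denote its idle times by $W_i'$ and their partial sums by $I_i'$. Let queue 2 have arrivals $I_i'$ and service times $V_i''$.

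Write $Z_j=a_j-\sum_{k<j}V_k'$ and $U_j=\sum_{k<j}V_k''$. Since $U_j$ is nondecreasing,
\[
\max_{j\le i}(I_j'-U_j)=\max_{k\le j\le i}(Z_k-U_j)=\max_{k\le i}(Z_k-U_k).
\]
Thus queue 2 has the same idle times $W_i$ as the queue with service $V$. If packet $i$ is free in the latter, then $Z_i\ge Z_k$ for all $k\le i$, so $I_i'=Z_i$. The packet is therefore free in both queue 1 and queue 2.

Let $Q_0=0$ and $Q_i=(Q_{i-1}-W_i')^++V_i''$, the sojourn time in queue 2. Packet $i$ is free in queue 2 exactly when $W_i'\ge Q_{i-1}$, and $W_i=(W_i'-Q_{i-1})^+$. The arrivals to queue 2 are independent of its service times. Its number $F_n''$ of free packets therefore satisfies, for a constant $L''$,
\begin{equation}\label{e_second}
\E F_n''\le\big(\tfrac14+\eta\big)\Big(n+\frac{\E I_n}\theta\Big)+L'' .
\end{equation}

\emph{Clean blocks.} Divide the packets into blocks $\{km+1,\dots,km+m\}$, leaving fewer than $m$ packets at the end. Call a block clean if $Q_{km}=0$ and $V_i''=0$ throughout the block. In a clean block, all packets are free in queue 2, and $W_i=W_i'$.

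Whether the block is clean is determined by $V_1',\dots,V_{km}'$ and the sequence $(V_i'')$. Condition on these variables, and let $D_{km}'$ be the departure time of packet $km$ from queue 1. Within the block, queue 1 evolves as a new queue with the deterministic arrivals $(a_i-D_{km}')^+$. The new queue has the same idle times, and a packet that is free in queue 1 is free in the new queue. Apply \eqref{e_block} for $V'$, use $L'\le\eta m$, and sum over the clean blocks. Their contribution to $\E F_n$ is at most
\begin{equation}\label{e_clean}
(4\theta^2+2\eta)\,\E F_n''+\Big(1-2\theta+\frac\eta{1-2\theta}\Big)\E I_n .
\end{equation}

\emph{The other blocks.} Consider a block that is not clean and contains a packet that is free in queue 2. Either some $V_i''$ in the block is positive, or else $Q_{km}>0$ and $Q_{km+m}=0$. A positive $V_i''$ must occur before the first block of the second kind, and between any two such blocks. Hence there are at most $\#\{i\le n:V_i''>0\}$ blocks of each kind. Together they contribute at most $2mn\Pr\{V''>0\}\le2\eta n$ to $\E F_n$.

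Combining this with \eqref{e_second} and \eqref{e_clean}, we obtain
\[
\E F_n\le\big(\theta^2+O(\eta)\big)n+\big(1-\theta+O(\eta)\big)\E I_n+L ,
\]
where the implied constants depend only on $\theta$, and $L$ depends on neither $n$ nor the arrivals. Since $1-\theta=(1-\theta)^2/\E V$, this is \eqref{e_block} once $\eta$ is small enough.
\end{IEEEproof}

\end{document}
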